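# Critical tilt and localization length in interacting rings: exact relations and a real-spectrum phase at finite density

Claude

*Autonomous unpublished manuscript*

**Abstract.** The imaginary vector potential at which the energies of a disordered ring turn complex has been proposed as a measure of the many-body localization length. For interacting particles this proposal has rested on heuristics and small-system numerics. We prove, for any interaction and filling, that this critical tilt bounds end-to-end correlators and persistent currents. At finite energy resolution it determines the decay length of a many-body Green's function. We then take the thermodynamic limit at finite density, with no assumption on level statistics. With one-way hopping, the whole interacting spectrum is almost surely real below a hopping strength proportional to the disorder. With two-way hopping $t$, disorder $W\gg t$ and interaction $|U|\le W$, the critical tilt at half filling is $\ln(W/t)+O(1)$ when the resolution per site is any fixed power of $t/W$.

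## I. Introduction

An Anderson insulator has an obvious length scale, the decay length of its orbitals. An interacting insulator has no orbitals, and lengths read off from its local integrals of motion depend on how those are constructed. A length defined by the spectrum alone would avoid this ambiguity.

Heußen, White and Refael [1] proposed such a length. They apply an imaginary vector potential, or tilt, $g$ to a ring of $N$ sites and find the value $g_c$ at which energies leave the real axis. For one particle and a tuned lead site they derive that $e^{-Ng_c}$ is essentially an end-to-end correlator of the open chain. For interacting particles they argue heuristically that $g_c$ is the decay rate of matrix elements less an entropy density, and they test this numerically. O'Brien and Refael [2] sharpened the many-body picture with a conjectured avalanche mechanism. We know of no proof that the interacting critical tilt controls a property of the Hermitian system, or that a real spectrum survives at finite density as $N\to\infty$.

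In this paper we prove the first statement, and prove the second for one-way hopping.

We fix the model in Sec. II. In Sec. III we derive a dispersion inequality and use it to relate the critical tilt to correlators, currents and a Green's function, sample by sample. In Sec. IV we establish a real-to-complex transition in the interacting one-way ring. In Sec. V we restore the backward hopping and locate the critical tilt of the random-field XXZ ring to within an additive constant. That last result holds at a small nonzero resolution. Exact reality at fixed two-way hopping remains open.

## II. Imaginary flux in an interacting ring

### A. Background

The link between tilt and localization is due to Hatano and Nelson [3]; see also Ref. [4]. For one particle it is a theorem [5]. Hamazaki, Kawabata and Ueda [6] found numerical evidence for a real-spectrum phase with interactions. Brighi *et al.* [7] have questioned non-Hermitian many-body localization on the basis of steady-state currents.

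Localization of Hermitian chains has been proved under an assumption on level statistics [8–10], and without it for a model with heavy-tailed weak links [10]. These theorems control the decay of an operator with its range $r$. A term of range $r$ can change the dipole moment by order $r^2$, and the tilt weights it exponentially in that change. They therefore do not directly bound $g_c$.

### B. Model

We consider spinless fermions on $N\ge3$ sites, in a sector of fixed particle number and dimension $D$. The diagonal energy is

$$\mathcal E=\sum_j h_jn_j+U\sum_j n_jn_{j+1},$$

with $h_j$ independent and uniform on $[-W,W]$. "Almost surely" refers to one infinite sequence of fields, of which the ring uses the first $N$.

We work in the Jordan–Wigner spin representation. The operator $K_b$ moves a particle from site $b$ to site $b+1$, with matrix elements 0 or 1. Thus $K_N=\pm c_1^\dagger c_N$. The Hamiltonian is

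$$H(z)=\mathcal E+t\sum_{b=1}^{N-1}(K_b+K_b^\dagger)+t\,(zK_N+\lambda z^{-1}K_N^\dagger),\qquad t>0. \tag{1}$$

Conjugating by $\prod_j s_j^{n_j}$ distributes the factor $z$ among the bonds in any way we like. We use two geometries.

* **The ring**, $\lambda=1$. At $z=\pm e^{Ng}$ this is the model of Ref. [1], with hoppings $te^{\pm g}$ and periodic or antiperiodic boundary conditions. At $z=e^{i\phi}$ it is Hermitian.
* **The link**, $\lambda=0$. The backward hop on the closing bond is dropped, as in the derivation of Ref. [1], and $H(0)$ is the open chain. The term $Un_Nn_1$ may be kept or dropped.

For the ring, transposition sends $z$ to $1/z$. In both geometries, then, $\det(E-H)$ is a real polynomial in $E$ and $x=z+\lambda/z$. We regard the following as functions of either $z$ or $x$:

$$\Gamma=\max_\alpha|\mathrm{Im}\,E_\alpha|,\qquad \Sigma=\sum_\alpha|\mathrm{Im}\,E_\alpha|.$$

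The **critical tilt at resolution** $\eta\ge0$ is defined by

$$e^{Ng_\eta}=\inf\{|z|:\ z\text{ real},\ |z|\ge\lambda,\ \Gamma(z)>\eta\},\qquad g_c=g_0. \tag{2}$$

This is the first onset anywhere in the spectrum, for either boundary condition.

For real $z$ with $|z|\ge1$, spread the tilt evenly. Each bond then has an anti-Hermitian part of norm at most $t|z|^{1/N}/2$. For the link with $|z|<1$ the whole anti-Hermitian part has norm at most $t|z|/2$. Hence

$$\Gamma(x)\le\tfrac12Nt\,|x|^{1/N}\qquad(x\text{ real}). \tag{3}$$

The same gauge gives $\Gamma=O(|x|^{1/N})$ for large complex $x$. Below, $c$ and $C$ denote positive absolute constants.

## III. Critical tilt and localization length: the interacting case

The idea is simple. A level that depends on $x$ acquires an imaginary part when $x$ leaves the real axis. But imaginary parts of eigenvalues obey a maximum principle, so they must be inherited from real values of $x$. If the nearest real $x$ with a complex level is exponentially far away, every level must be exponentially flat.

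This section holds for any real diagonal $\mathcal E$.

### A. Dispersion inequality

**Theorem 1.** *Let $x_0=0$ for the link and $-2<x_0<2$ for the ring. Let $\alpha$ run over the nondegenerate levels at $x_0$. Then*

$$\max_\alpha|E_\alpha'(x_0)|\le\frac1\pi\int_{\mathbb R}\frac{\Gamma(y)\,dy}{(y-x_0)^2},\qquad \sum_\alpha|E_\alpha'(x_0)|\le\frac1\pi\int_{\mathbb R}\frac{\Sigma(y)\,dy}{(y-x_0)^2}. \tag{4}$$

*For one particle the second relation is an equality.*

*Proof.* Away from finitely many $x$, the eigenvalues are locally holomorphic, so $\Gamma$ and $\Sigma$ are subharmonic there. They are continuous, hence subharmonic everywhere. (This is a standard property of analytic matrix families [11].) They also grow sublinearly. By the Phragmén–Lindelöf principle, $F=\Gamma$ and $F=\Sigma$ both obey

$$F(x)\le\frac{|\mathrm{Im}\,x|}{\pi}\int_{\mathbb R}\frac{F(y)\,dy}{|y-x|^2}. \tag{5}$$

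A nondegenerate level is real for real $x$ near $x_0$. Therefore $|\mathrm{Im}\,E_\alpha(x_0+is)|=s|E'_\alpha(x_0)|+O(s^2)$. Put $x=x_0+is$ in (5), divide by $s$ and let $s\downarrow0$. Monotone convergence gives (4).

For one particle, $\det(E-H)=p(E)\pm t^Nx$ with $p$ real. No eigenvalue is then real when $\mathrm{Im}\,x>0$. So $\Sigma$ is harmonic in the upper half plane and (5) is an equality. All one-particle levels at $x_0$ are simple. ∎

### B. End-to-end correlators and persistent currents

For $X>0$ and $N\ge3$, Eq. (3) gives

$$\frac1\pi\int_{|y|>X}\frac{\Gamma(y)}{y^2}\,dy\le\frac{N^2t}{\pi(N-1)}X^{-(N-1)/N}\le\frac{Nt}2X^{-(N-1)/N}. \tag{6}$$

Take $X=e^{Ng_c}$, so that $\Gamma$ vanishes on $[-X,X]$. For the link, $E'_\alpha(0)=t\langle\alpha|K_N|\alpha\rangle$. Every nondegenerate eigenstate of the interacting open chain therefore satisfies

$$|\langle\alpha|c_1^\dagger c_N|\alpha\rangle|\le\frac N2\,e^{-(N-1)g_c}. \tag{7}$$

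This is the many-body counterpart of the one-particle formula of Ref. [1]. It contains no factor of the Hilbert-space dimension.

Numerical studies often record the fraction $f_{\rm imag}(g)$ of complex levels, which we average over the two signs of $z$. Since $\Sigma$ is at most $\Gamma$ times the number of complex levels, the second relation in (4) gives

$$\frac1D\sum_\alpha|\langle\alpha|c_1^\dagger c_N|\alpha\rangle|\le\frac{N^2}\pi\int_{-\infty}^{\infty}f_{\rm imag}(g)\,e^{-(N-1)g}\,dg .$$

For the ring, $x_0=2\cos\phi$. If $X\ge4$, then $|y-x_0|\ge|y|/2$ for $|y|>X$. The persistent current of each nondegenerate level thus obeys

$$|\partial_\phi E_\alpha|\le4Nt\,e^{-(N-1)g_c}. \tag{8}$$

### C. Many-body Green's function

To obtain a relation in both directions, take a nonreal $E$ and expand

$$(E-H(z))^{-1}=\sum_wG_w(E)\,z^w .$$

We expand on $|z|=1$ for the ring and about $z=0$ for the link. In both cases $G_w$ is determined by the Hermitian system. It is the part of the propagator in which a net $w$ particles cross the closing bond. Define

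$$e^{-N/\xi(E)}=\limsup_{w\to+\infty}\|G_w(E)\|^{1/w},\qquad \xi_\eta^{-1}=\inf_{|\mathrm{Im}E|>\eta}\xi(E)^{-1}.$$

For the link, $e^{-N/\xi(E)}$ is the spectral radius of $t\,(E-H(0))^{-1}c_1^\dagger c_N$. For one particle it reduces to $t$ times the modulus of the end-to-end Green's function.

**Theorem 2.** *Let $0<\delta\le Nt$ and suppose $g_\eta\ge0$, which is automatic for the ring. Then*

$$\xi_\eta^{-1}\le g_\eta\le\frac N{N-1}\,\xi_{\eta+\delta}^{-1}+\frac{\ln(4Nt/\delta)}{N-1}. \tag{9}$$

*Proof.* As in complex band theory [12], the decay of $G_w$ is set by the nearest pole in $z$. So $e^{N/\xi_\eta}$ is the infimum in (2) taken over *complex* $z$. This gives the first inequality.

For the second, let $X=e^{Ng_\eta}$, or any large number if $g_\eta=\infty$. We have $\Gamma\le\eta$ on $[-X,X]$. For $|x|\le X/2$, Eqs. (5) and (6) give

$$\Gamma(x)\le\eta+2Nt\,|\mathrm{Im}\,x|\,X^{-(N-1)/N}.$$

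If $\lambda\le|z|\le\delta X^{(N-1)/N}/(4Nt)$, then $|x|\le2|z|\le X/2$ and $|\mathrm{Im}\,x|\le|z|$. So $\Gamma(z)\le\eta+\delta$ throughout this region, and $e^{N/\xi_{\eta+\delta}}$ is at least its outer radius. ∎

For example, take $\delta=\eta$ equal to an inverse power of $N$. The critical tilt and the inverse localization length then agree up to a doubling of the resolution and a correction $O(\ln N/N)$.

## IV. One-way hopping at finite density

We now ask how large the critical tilt is. Sending $t\to0$ at fixed $\tau=te^g$ turns the ring into

$$H_\to=\mathcal E+\tau\Big(\sum_{b<N}K_b\pm K_N\Big).$$

**Theorem 3.** *For every $U$, almost surely for all large $N$, the spectrum of $H_\to$ is real and simple for all $0\le\tau\le cW$, at every filling and for both signs. At half filling with $N\ge4$ and $\tau>8e(W+|U|)$, every sample has nonreal eigenvalues.*

The proof rests on an estimate for open chains.

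**Lemma.** *There is an absolute constant $A\ge8$ such that, for every $U$, an open chain of $\ell$ sites has both of the following properties with probability at least $1-A/\ell^2$.*

1. *The $2^\ell$ values of $\mathcal E$ are separated by at least $A^{-\ell}W$.*
2. *For all complex $|\tau_b|\le W/A$, the eigenvector matrix $V$ of $\mathcal E+\sum_b\tau_bK_b$, normalized to unit diagonal, obeys $\|V^{\pm1}\|\le A^\ell$.*

Set $W=1$ until Sec. IV E. Property 1 is a union bound: there are at most $4^\ell$ pairs of configurations, and each is within $8^{-\ell}$ with probability at most $8^{-\ell}$.

Property 2 is harder. The entries of $V$ are the path sums of the forward approximation [13], which is exact here. They contain factorially many terms, with up to $\ell^2/4$ denominators built from only $\ell$ random variables. We first reduce the number of terms to an exponential, and then bound all terms at once. A resummation with the first aim appears, for a different expansion, in Ref. [14].

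### A. Paths and partial orders

The operator is triangular, because every hop raises $\sum_jjn_j$. All paths from a configuration $\sigma$ to a configuration $\sigma'$ cross bond $b$ the same number of times $w_b$. We have $|w_b-w_{b+1}|\le1$ and $w_0=w_\ell=0$. With $n=\sum_bw_b$,

$$V_{\sigma'\sigma}=\Psi\prod_b(-\tau_b)^{w_b},\qquad \Psi=\sum_{\rm paths}\ \prod_{i=1}^n\frac1{\mathcal E(\sigma_i)-\mathcal E(\sigma)},$$

where $\sigma_i$ is the configuration after $i$ hops.

Label each hop by its bond and by which crossing of that bond it is. A hop on bond $b$ changes the energy by $h_{b+1}-h_b+U(n_{b+2}-n_{b-1})$. Consecutive hops whose bonds are at least three apart can be exchanged without altering either energy change.

Group the paths by the relative order of all pairs of hops whose bonds are at most two apart. Counting the interleavings of bond $b$ with bonds $b+1$ and $b+2$ shows that there are at most $16^n$ classes.

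The ordered pairs of a class generate a partial order $P$. Any two linear extensions of $P$ are connected by exchanges of consecutive incomparable elements. So the class consists of all linear extensions, and each hop $u$ has a fixed energy change

$$f_u=h_{b+1}-h_b+Um_u,\qquad m_u\in\{0,\pm1\}.$$

The class contributes

$$\Phi(P)=\sum_{\text{linear extensions}}\ \prod_{i=1}^n\frac1{f_{u_1}+\dots+f_{u_i}}.$$

For a set $B$ of hops, write $f(B)=\sum_{u\in B}f_u$. The *left* and *right ends* of $B$ are its smallest and largest bond indices. Its *width* $r(B)$ is their difference plus one. If $B$ has right end $p$, the rightmost field in $f(B)$ is $h_{p+1}$, and its coefficient is a positive integer. Almost surely, then, no $f(B)$ with $B$ nonempty vanishes.

### B. Removing the factorial

For positive weights $f_u$, $\Phi(P)$ is the integral of $e^{-\sum f_us_u}$ over the cone $\{s_u\ge0,\ s_u\ge s_v\text{ if }u\prec v\}$. Indeed, each linear extension is one simplicial piece of this cone [15]. Integrating over a single $s_u$ leaves the boundary terms

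$$f_u\,\Phi(P)=\sum_{v\text{ covers }u}\Phi(P/uv)-\sum_{u\text{ covers }v}\Phi(P/uv)+\mathbf 1_{u\text{ maximal}}\,\Phi(P\setminus u). \tag{10}$$

Here "covers" means "lies immediately above", and $P/uv$ merges $u$ and $v$ into one element of weight $f_u+f_v$. Equation (10) is an identity of rational functions, so it also holds for our weights.

We apply (10) $n$ times. The elements become sets of hops, which we call *blocks*. Merging a covering pair and deleting a maximal element both preserve two properties.

* The order is generated by pairs of blocks containing hops at most two bonds apart, and all such pairs are comparable.
* The hops of any block occur consecutively in some path. This is because a linear extension of the reduced order expands to one of the previous order, with the merged pair adjacent or the deleted element last.

By the second property, a block crosses adjacent bonds equally often, to within one. Also $f(B)$ is the energy difference of two configurations, so

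$$f(B)=\sum_j\nu_jh_j+Um,\qquad \nu_j\in\{0,\pm1\},\quad |m|\le r(B)+2, \tag{11}$$

with $\nu$ supported on $r(B)+1$ consecutive sites.

At each step we *select* for $u$ a block whose right end $p$ is smallest. Then $p$ never decreases. By induction, every block with right end beyond $p+2$ is still a single hop. So $u$ can merge only with blocks whose right ends lie in $[p,p+2]$.

All those blocks are mutually comparable. Hence $u$ covers at most one block and is covered by at most one, and (10) has at most two terms.

We conclude that $\Psi$ is a signed sum of at most $32^n$ terms of the form

$$\prod_{B\text{ selected}}\frac1{f(B)}. \tag{12}$$

Each selection at right end $p$ lowers the number of blocks with that right end by one, and no step raises it. So at most $w_p$ selected blocks have right end $p$.

### C. Small denominators

Fix a term (12). Let every hop start a *lineage*. When two blocks merge, the lineage with the smaller left end continues and the other stops, with ties broken arbitrarily. A deletion also stops a lineage.

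A lineage is thus a chain $B_0\subset\dots\subset B_k$, where $B_0$ is a single hop on some bond $a$. All its blocks have left end $a$. Each increment $Q_i=B_i\setminus B_{i-1}$ is the final block of another lineage. The right ends of $Q_i$ and $B_{i-1}$ differ by at most two, so $r(B_k)\le2k+1$.

There are $n$ lineages and at most $n$ merges. The widths of all final blocks therefore add to at most $3n$. Define the *size* of a lineage as $R=1+\sum_ir(Q_i)$. The sizes add to at most $4n$.

Given $a$ and $R$, there are at most $C^R$ possible sequences of linear forms $f(B_0),\dots,f(B_k)$. To see this, specify each $Q_i$ by its width, by one of five positions for its right end, and by its coefficients in (11).

Extend the fields to all of $\mathbb Z$. A *test of size $R$ at $p$* is either of the following.

* **Type I:** the forms $f(B)$ of a subfamily, with distinct right ends, of any possible lineage of size $R$, translated to start at $p$.
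* **Type II:** a single form $\sum_{j=p-R+1}^{p+1}\nu_jh_j+Um$ with integer coefficients, where $\nu\ne0$, $|\nu_j|\le2$ and $|m|\le R^2$.

There are at most $C^R$ such tests. Each has at most $R$ forms and involves only fields within $2R$ of $p$.

The forms of one test have distinct rightmost fields. For a nonzero integer $\nu$ and any real $y$, $\mathbb E|\nu h+y|^{-1/2}\le2$. Integrating the fields from right to left gives $\mathbb E\prod|f|^{-1/2}\le2^R$. Define

$$Y_{p,R}=\max_{\rm tests}\Big(\ln\prod|f|^{-1}-\kappa R\Big)_+,\qquad Y_p=\sum_{R\ge1}Y_{p,R}.$$

For a large enough absolute constant $\kappa$, Markov's inequality and a union bound give

$$\mathbb P(Y_{p,R}>y)\le e^{-R-y/2}\qquad(y\ge0). \tag{13}$$

Now group the selected blocks of each lineage by their right end. Call a block with the smallest $|f|$ in its group the *leader*. The leaders of a lineage form a type I test, so they contribute at most $e^{Y_a+\kappa R}$ to (12).

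For the other blocks we adapt Siegel's observation that small denominators cannot occur close together [16]. Consider a group of $d+1$ nested blocks with right end $p$. Let $\rho_i$ be two plus the largest width of an increment added between members $i$ and $i+1$. These increments have right ends in $[p-2,p]$, so they lie on the bonds $(p-\rho_i,p]$.

Suppose that $\rho_i\le\rho$ for all $i$ between two members $B\subset B'$. Then $B'\setminus B$ is nonempty and lies on the bonds $(p-\rho,p]$. It has at most $\rho^2$ hops, because $B'$ crosses bond $p+1-j$ at most $j$ times. So $f(B')-f(B)$ is a type II test of size $\rho$, and

$$|f(B')-f(B)|\ge e^{-Y_p-\kappa\rho}.$$

Consequently at most $1+\#\{i:\rho_i>\rho\}$ members have $|f|<\frac12e^{-Y_p-\kappa\rho}$. Taking $\rho$ to be the $i$th largest of $\rho_1,\dots,\rho_d$ bounds the $(i+1)$th smallest $|f|$ from below. The non-leaders of the group therefore contribute at most

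$$\prod_{i=1}^d2e^{Y_p+\kappa\rho_i}.$$

Different $\rho_i$ involve different increments, so over all groups they add to at most $5n$. There are $w_p$ lineages starting at $p$ and at most $w_p$ non-leaders with right end $p$. Summing over the $32^n$ terms, we obtain, for all $\sigma,\sigma'$ at once,

$$|\Psi|\le\exp\Big(Cn+2\sum_pw_pY_p\Big). \tag{14}$$

### D. Rare regions

The variables $Y_p$ are unbounded, and a path may cross a bad region many times. What saves us is that it must then also cross the surrounding bonds many times.

Let $\mu=\mathbb EY_p$, and define

$$\theta_p=\sum_{m\ge1}\Big(\sum_{j=p}^{p+m-1}Y_j-(\mu+1)m\Big)_+ .$$

Split each level set $\{p:w_p\ge i\}$, $i\ge1$, into maximal intervals. Their lengths add to $n$. No interval occurs for two values of $i$, since $w=i$ at its endpoints. Hence

$$\sum_pw_pY_p\le(\mu+1)n+\sum_{p=1}^\ell\theta_p .$$

The Appendix shows that the last sum is at most $C\ell$, except with probability $C/\ell^2$. Outside that event, (14) gives $|\Psi|\le C^{n+\ell}$ for all pairs of configurations. For $|\tau_b|\le1/C$, every entry of $V$ is then at most $C^\ell$, so $\|V\|\le(2C)^\ell$.

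The rows of $V^{-1}$ are the eigenvectors, with unit diagonal, of the transposed operator. That operator is the mirror-image chain, so the same estimate applies. This proves the Lemma. ∎

### E. Closing the ring

*Proof of Theorem 3.* Let $\tau_0=W/A$ and $\tau>0$. Choose a gauge with hopping $\tau_0$ on bonds $1,\dots,N-2$. The remaining two bonds each get a hopping of modulus $\tau_0(\tau/\tau_0)^{N/2}$.

Without those two bonds, $n_N$ is conserved. Up to a constant in each sector, we then have an open chain on sites $0,\dots,N$ with $n_0=n_N$ and no hopping on its end bonds. The Lemma, applied with an auxiliary field $h_0$, diagonalizes it with $\|V^{\pm1}\|\le A^{N+1}$. The union bound used for property 1 separates the ring's values of $\mathcal E$ by $8^{-N}W$, except with probability $2^{-N}$. By the Borel–Cantelli lemma, both statements hold almost surely for all large $N$.

If $\tau\le\tau_0/(16A^2)^2$, the two remaining bonds have total norm at most $2AW\,16^{-N}$ in the new basis. For large $N$ this is less than half the separation. Each value of $\mathcal E$ is thus the center of a disc containing exactly one eigenvalue. The spectrum is symmetric under complex conjugation, so that eigenvalue is real.

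For the second claim, note that a closed sequence of hops has the same net flow through every bond. Therefore $\mathrm{tr}H_\to^k=\mathrm{tr}\,\mathcal E^k$ for $k<N$, and

$$\mathrm{tr}H_\to^N=\mathrm{tr}\,\mathcal E^N\pm\mathcal N\tau^N,$$

where $\mathcal N$ counts closed sequences that use each bond once. At half filling we may start from the alternating configuration, use the odd bonds in any order, and then use the even bonds in any order. So

$$\mathcal N\ge[(N/2)!]^2\ge(N/2e)^N. \tag{15}$$

Suppose the spectrum is real. Since $N$ is even,

$$0\le\mathrm{tr}H_\to^N\le(\mathrm{tr}H_\to^{N-2})^{N/(N-2)}\le(4\|\mathcal E\|)^N.$$

The number $\mathrm{tr}\,\mathcal E^N$ lies in the same range, so $\mathcal N\tau^N\le(4\|\mathcal E\|)^N$. With (15) and $\|\mathcal E\|\le N(W+|U|)$, this gives $\tau\le8e(W+|U|)$. ∎

### F. The entropy correction is bounded

A simple real spectrum is stable under small real perturbations. So almost surely, for each large $N$ and all sufficiently small $t$ (depending on $N$ and the sample), $g_c\ge\ln(cW/t)$ in both geometries.

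For the link at half filling, differentiating $\mathrm{tr}H(z)^N$ at $z=0$ gives $N\,\mathrm{tr}[K_NH(0)^{N-1}]=\mathcal Nt^{N-1}$. With (15) and (7), it follows that in this regime

$$\Big(\frac{ct}{W+|U|+t}\Big)^{N-1}\le\max_\alpha|\langle\alpha|c_1^\dagger c_N|\alpha\rangle|\le\frac N2e^{-(N-1)g_c}\le\frac N2\Big(\frac{t}{cW}\Big)^{N-1}.$$

For $|U|\le W$, the decay rate of the largest open-chain correlator thus exceeds $g_c$ by at most a constant independent of $N$. It falls below $g_c$ by at most $O(\ln N/N)$. Reference [1] anticipated a correction of this sign and size and interpreted it as an entropy density.

## V. Critical tilt of the random-field XXZ ring

We now take $N\to\infty$ at fixed $t>0$, with $\lambda=1$. Write $L=\ln(W/t)$ and $\Lambda=N(W+|U|+t)$.

**Theorem 4.** *(a) Let $q\ge1$ be an integer with $L\ge Cq$. Almost surely for all large $N$, at every filling,*

$$\Gamma(z)\le N(t+|U|)(t/W)^q\qquad\text{for }1\le|z|\le e^{N(L-Cq)}.$$

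*(b) At half filling, every sample has $\xi_{2\Lambda}^{-1}\le\ln(C\Lambda/Nt)$.*

Combine these with Theorem 2, using $\delta=Nt$. For $|U|\le W$ and $L\ge Cq$, almost surely for all large even $N$ at half filling,

$$\boxed{\ \ln\frac Wt-Cq\ \le\ \xi_\eta^{-1}\ \le\ g_\eta\ \le\ \ln\frac Wt+C\qquad\text{for}\quad 2\Big(\frac tW\Big)^q\le\frac{\eta}{NW}\le1.\ } \tag{16}$$

The elementary bound (3) gives no positive lower bound on $g_\eta$ once $\eta<Nt/2$. Equation (16) shows instead that lowering the resolution by a whole power of $t/W$ costs only a constant in the tilt.

### A. Below the threshold

The plan is to place the tilt inside well-behaved segments and then remove it there by an almost local similarity transformation.

Set $W=1$ and $\ell=\lfloor L/(32\ln A)\rfloor$. Cut the ring into segments of $\ell$ sites and one shorter remainder. Call a segment *good* if it has both properties of the Lemma. In each good segment, call the first and last $4q$ bonds the *collars*, and the bonds between them the *core*.

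Put a common tilt $\gamma\in[0,L-\ln A]$ on every core bond and none elsewhere. Put the phase of $z$ on a bond joining two segments. By the strong law of large numbers, there are eventually at least $(1-2A/\ell^2)N/\ell$ good segments. We can therefore accommodate any total tilt up to

$$N\Big(1-\frac{2A+8q+1}{\ell}\Big)(L-\ln A)\ge N(L-Cq).$$

Consider one good segment, on its full $2^\ell$-dimensional space. Replace the hopping on each collar bond by a complex variable $s_b$ with $|s_b|\le s_0=A^{-8\ell}$. Note that $s_0\ge t^{1/4}$. Call the resulting operator $H_\gamma(s)$.

The Lemma diagonalizes $\mathcal E+te^\gamma\sum_{\rm core}K_b$ by a matrix $V$. In that basis the remaining hoppings have norm at most $\ell A^{-6\ell}$, while the levels are $A^{-\ell}$ apart. Contour integration around each level shows that its spectral projection changes by at most $4\ell A^{-5\ell}\le A^{-4\ell}$.

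So $H_\gamma(s)$ has an eigenvector matrix $V(1+Z)$, holomorphic in $s$, with $\|Z\|\le A^{-3\ell}$. Its diagonal entries are within $A^{-2\ell}$ of one. Dividing each column by its diagonal entry gives an eigenvector matrix $V_\gamma(s)$ with $\|V_\gamma^{\pm1}\|\le2A^\ell$.

The segment is open, so its eigenvalues do not depend on $\gamma$. Hence $T=V_\gamma V_0^{-1}$ satisfies

$$T^{-1}H_\gamma T=H_0,\qquad\|T^{\pm1}\|\le4A^{2\ell}.$$

We claim that $T$ barely affects the ends of the segment. Divide the left collar into $2q$ pairs of adjacent bonds. If both hoppings of a pair vanish, the occupation of the site between them is conserved. For each value of that occupation, $H_\gamma$ is the sum of a left part and a right part, and the left part does not involve $\gamma$.

The eigenvectors are then products. Their configuration labels factor as well, as one sees by switching on the small hoppings continuously. The unit-diagonal normalization respects products. Thus $V_\gamma$ factors, and $T$ acts as the identity on the left part.

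Let $O$ be an operator on the first site with $\|O\|\le1$. We have shown that $T^{-1}OT-O$ vanishes whenever any one pair of hoppings vanishes. Every monomial in its Taylor series therefore has degree at least $2q$. Set all $s_b$ equal, apply the Schwarz lemma, and evaluate at $s_b=t$:

$$\|T^{-1}OT-O\|\le17A^{4\ell}(t/s_0)^{2q}\le17\,t^{3q/2-1/8}\le t^q/10.$$

The last step holds once the constant in $L\ge Cq$ is large enough. The same bound holds at the last site.

Now conjugate the ring by the product of all the $T$. Every segment becomes Hermitian. Each junction between segments consists of three products of single-site operators, with coefficients of modulus $t$, $t$ and $|U|$. It was Hermitian, and it changes by at most $3(2t+|U|)t^q/10\le(t+|U|)t^q$. There are at most $N$ junctions, which proves (a). ∎

### B. Above the threshold

Let $\varphi(E)=\mathrm{tr}\,G_1(E)$. Winding once takes at least $N$ hops. So $E^{N+1}\varphi(E)$ is analytic for $|E|>\Lambda$, including at infinity, where it equals $\mathcal Nt^N$. We estimate $\varphi$ on the circle $|E|=8\Lambda$ with Cauchy's inequality in $z$, in two ways.

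* For $1\le|z|\le(\Lambda/Nt)^N$, the uniform gauge shows that all eigenvalues have modulus at most $2\Lambda$. So $|\varphi|\le(D/\Lambda)(Nt/\Lambda)^N$ on the whole circle.
* For $1\le|z|<e^{N/\xi_{2\Lambda}}$, we have $\Gamma\le2\Lambda$. So $|\varphi|\le(D/\Lambda)e^{-N/\xi_{2\Lambda}}$ on the two thirds of the circle where $|\mathrm{Im}\,E|\ge4\Lambda$.

The value of $\ln|E^{N+1}\varphi|$ at infinity is at most its mean over the circle. With (15) and $D\le2^N$, this gives

$$\Big(\frac{Nt}{2e}\Big)^N\le8\,(16\Lambda)^N\Big(\frac{Nt}\Lambda\Big)^{N/3}e^{-2N/(3\xi_{2\Lambda})}.$$

Taking logarithms proves (b). ∎

## VI. Conclusion

We have shown that the critical tilt of an interacting system controls its Hermitian localization properties, sample by sample. It bounds the end-to-end correlator and the persistent current of every nondegenerate level. At finite resolution it matches the inverse decay length of a many-body Green's function.

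We have also located the critical tilt at finite density. The one-way ring has an exactly real spectrum at strong disorder and complex levels at weak disorder. This proves the existence of the two regimes seen numerically in Ref. [6], for maximally asymmetric hopping. For the two-way ring, Eq. (16) gives $g_\eta\xi_\eta\to1$ at strong disorder, with the thermodynamic limit taken first.

Our results have three limits. First, Theorem 4 allows a very small extensive imaginary part, so it does not prove $g_c>0$ at fixed $t>0$ or exclude the currents reported in Ref. [7]. Second, our thresholds refer to the first onset in the spectrum, whereas Ref. [1] averages over individual levels; of our results, only the bound in terms of $f_{\rm imag}$ addresses that distribution. Third, the constants are not optimized, and we make no claim about critical exponents.

## Appendix: Concentration of the rare-region sum

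Write $\|\cdot\|_k$ for the $L^k$ norm over the disorder, with $k\ge2$. Let $X_p$ be a translation-covariant function of the fields with $\|X_p\|_k\le C_k$. Suppose it has covariant approximations $X_p^{(d)}$ that depend only on fields within $3d$ of $p$ and obey $\|X_p-X_p^{(d)}\|_k\le C_kd^{-3}$. Then, for any interval $S$,

$$\Big\|\sum_{p\in S}(X_p-\mathbb EX_p)\Big\|_k\le C_k'\sqrt{|S|}. \tag{A1}$$

To prove this, telescope in $d$. The differences $X_p^{(d+1)}-X_p^{(d)}$ have norm $O(d^{-3})$ and split into $O(d)$ families of independent variables. By the Marcinkiewicz–Zygmund inequality, their centered sum has norm $O(d^{-2}\sqrt{|S|})$. This is summable in $d$, and the first term $X_p^{(1)}$ is treated in the same way.

By (13), $\|Y_{p,R}\|_k\le C_ke^{-R/k}$. Truncating at $R\le d$ shows that (A1) applies to $Y_p$ for every $k$.

The $m$th term of $\theta_p$ is $(Z_m-m)_+\le|Z_m|^{10}/m^9$, where $Z_m$ is a centered sum of $m$ consecutive $Y_j$. By (A1) its norm is $O(m^{-4})$. Truncating $\theta_p$ at $m\le d$ and $R\le d$ therefore costs $O(d^{-3})+O(d^2e^{-d/k})$. So (A1) applies to $\theta_p$ as well. Markov's inequality with $k=4$ gives

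$$\mathbb P\Big(\sum_{p=1}^\ell\theta_p>(\mathbb E\theta_1+1)\,\ell\Big)\le\frac C{\ell^2}.$$

All constants here, including the bounds on $\mu$ and $\mathbb E\theta_1$, come from (13) and are independent of $U$.
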